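\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\bP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\ou}{\bar u}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ave}[1]{\langle #1\rangle_\eps}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}

\title{Self-Assembly of Functionalized Membranes:\\ Bilayers and Vesicles as Ground States}
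\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the structure of global minimizers of functionalized free energies of dilute amphiphilic mixtures, with no assumption that the mixture lies near an interface. For any number of species and any potential, one combination of the functionalization terms excludes micelles, filaments and pearled structures. For the classical functionalized Cahn--Hilliard energy in $\R^d$, with functionalization of strength $\eps^p$, the ground states are bilayers throughout an open cone of parameters when $2-2/d<p<2$, and the exponent $2-2/d$ is sharp. For $p=2$ and large functionalization we prove compactness and $\Gamma$-convergence to a Canham--Helfrich energy in every dimension, for a single species and for a class of singularly perturbed blends. In three dimensions the minimizers then converge to spherical vesicles.
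\end{abstract}

\section{Introduction}
Amphiphilic molecules in a solvent aggregate into sheets, threads or droplets, and a single substance can produce all three. A living cell depends upon obtaining only the first. The functionalized Cahn--Hilliard (FCH) free energy, \cite{GHPY}, describes this competition in terms of the density $u$ of the amphiphile,
\begin{equation}\label{e:FCH}
\int_\Omega \frac12\big(\eps^2\Delta u-W'(u)\big)^2-\eps^p\Big(\eta_1\frac{\eps^2}{2}|\nabla u|^2+\eta_2W(u)\Big)\,dx.
\end{equation}
The potential has wells at $0$ and $1$ with $W(0)=0>W(1)$, and $\eps$ is the molecular length. The leading term vanishes on every solution of $\eps^2\Delta u=W'(u)$. These include bilayers, filaments, micelles and periodic phases, and it falls to the parameters $\eta_1,\eta_2$ to choose among them.

The existing theory of this choice is local. The onset of pearling in a given bilayer or filament is characterized in \cite{KP}, pearled equilibria are constructed in \cite{PW15}, and the exchange of mass between morphologies is derived formally in \cite{CKP}. Nonlinear stability of bilayers in the plane is proved in \cite{CP1,CP2}, in neighbourhoods of radius $O(\eps^{5/2})$. For a variant of \eqref{e:FCH}, Dai and Promislow \cite{DP} study sequences supported within $O(\eps)$ of a fixed interface. They show that even these can undercut the bilayer energy, depending upon the parameters. The $\Gamma$-convergence theorem of R\"oger and Sch\"atzle \cite{RS} is global, but it concerns wells of equal depth, which support neither homoclinic bilayers nor micelles. Peletier and R\"oger \cite{PR} derive a bending energy for self-assembled bilayers from a different, nonlocal model in the plane.

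Biological membranes are blends, and multicomponent versions of \eqref{e:FCH} were introduced in \cite{PW17} and by Chen, Doelman, Promislow and Veerman \cite{CDPV}. The latter authors give a spectral condition for the linear coercivity of the energy about a manifold of bilayers. The question behind their work is what prevents a membrane-forming mixture from producing micelles and other defects of higher codimension. A linearization about the bilayer cannot decide this, since the competitors are far from it.

In this paper we answer the question for energies with gradient structure, by comparing the bilayer with all configurations of the same mass. To our knowledge this is the first proof that minimizers of a functionalized energy with unequal wells assemble into bilayer membranes, and that these membranes close into vesicles.

\subsection{The multicomponent functionalized energy}
Let $\Omega\subset\R^d$, $d\ge2$, be bounded and open, and let $D$ be a positive diagonal $n\times n$ matrix. Let $W\in C^\infty(\R^n)$ satisfy $W(0)=0$, $\nabla W(0)=0$ and $\nabla^2W(0)>0$. We consider
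\begin{equation}\label{e:MCF}
\cF_\eps[u]=\int_\Omega \frac12\big|\eps^2D^2\Delta u-\nabla W(u)\big|^2-\eps^p\Big(\eta_1\frac{\eps^2}{2}|D\nabla u|^2+\eta_2W(u)\Big)\,dx
\end{equation}
on either of two admissible classes.
\begin{itemize}
\item[(C)] The functions $u\in H^2_0(\Omega;\R^n)$ with values in the simplex of volume fractions $\cD=\{u_i\ge0,\ \sum u_i\le1\}$.
\item[(U)] All $u\in H^2_0(\Omega)$ with $W'(u)\in L^2$. Here $n=1$, $D=1$, $W'(1)=0$, and $W''\ge c>0$ outside $(0,1)$.
\end{itemize}
The class (U) is the unconstrained FCH energy, and includes the usual quartic wells. We write $I_\eps(M)$ for the infimum of $\cF_\eps$ subject to the mass constraint $\sum_i\int u_i=\eps M$, where $M>0$. A sequence is \emph{almost minimizing} if it satisfies the constraint and $\cF_\eps=I_\eps(M)+o(\eps^{p+1})$. We introduce
\[
\alpha=\frac{\eta_1+\eta_2}{2},\qquad \beta=\frac{\eta_2-\eta_1}{2},\qquad p_d=2-\frac2d .
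\]
Following \cite{CDPV}, we call the equation for flat profiles,
\begin{equation}\label{e:FW}
D^2U''=\nabla W(U),
\end{equation}
the freeway system. A bilayer is an orbit of \eqref{e:FW} homoclinic to the solvent state $0$.

In Section 2 we identify the selection mechanism. The parameter $\beta$ multiplies the discrepancy $\frac{\eps^2}{2}|D\nabla u|^2-W(u)$. This vanishes on bilayers but has no sign, and it is negative on lamellar phases. However, negative discrepancy means that the material is under tension in every direction, and a dilute mixture cannot sustain such a stress on average. Theorem \ref{t:codim} makes this precise for every $n$ and $W$. The total discrepancy is asymptotically non-negative, and it vanishes only if the mixture is locally one-dimensional.

In Section 3 we show that the one-dimensional states selected are bilayers. For a single species the selection is robust: by Theorem \ref{t:cone} it holds whenever $\eta_2-\eta_1>C_W|\eta_1+\eta_2|$ and $p_d<p<2$. For a cubic potential we find the exact phase boundary $2\eta_2=3\eta_1$. Proposition \ref{p:onion} shows that the exponent $p_d$ is sharp. Below it, and in particular in the strong scaling $p=1$ in three dimensions, a multilamellar onion has less energy than a bilayer.

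In Section 4 we take the weak scaling $p=2$ with $\beta$ large. Theorem \ref{t:gamma} shows that every sequence of energy $O(\eps^3)$ concentrates on an integral varifold, and identifies the $\Gamma$-limit as a bending energy. Corollary \ref{c:vesicle} concludes that minimizers in three dimensions are close to a single spherical vesicle.

The arguments use the stress tensor, and so do not cover the non-gradient vector fields admitted in \cite{CDPV}. We also leave open the critical case $p=p_d$, the global shape of minimizers for $p<2$, and the exact $\Gamma$-limit at $p=2$ for fixed $\beta$.

\subsection{Notation}
We extend $u$ by zero and use the molecular variable $y=x/\eps$. From now on derivatives are taken in $y$ unless marked otherwise. Integrals are normalized as
\[
\ave{\phi}=\eps^{-1}\int\phi\,dx=\eps^{d-1}\int\phi\,dy .
\]
We fix a smooth radial probability density $\omega$ which is positive precisely on the open unit ball, and write $\phi_L$ for the convolution of $\phi$ with $L^{-d}\omega(\cdot/L)$. The least eigenvalue of a symmetric matrix $A$ is $\lambda(A)$. Given a unit vector $\nu$, the gradient and Laplacian in the directions orthogonal to $\nu$ are $\nabla'$ and $\Delta'$. The constants $c,C>0$ do not depend upon $\eps$. We pass to subsequences without relabelling.

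\section{Low-Energy Packings}
\subsection{Energy bounds and dressings}
We introduce the residual, the Cahn--Hilliard density, the discrepancy and the stress,
\begin{gather*}
f=D^2\Delta u-\nabla W(u),\qquad e=\tfrac12|D\nabla u|^2+W(u),\qquad \xi=\tfrac12|D\nabla u|^2-W(u),\\
T=eI-(D\nabla u)^t(D\nabla u).
\end{gather*}
In these terms
\begin{equation}\label{e:energy}
\eps^{-p-1}\cF_\eps[u]=\tfrac12\eps^{-p}\ave{|f|^2}+\beta\ave{\xi}-\alpha\ave{e},\qquad \Div T=-(\nabla u)^tf .
\end{equation}
Let $\rho=C(|u|^2+|\nabla u|^2+|W(u)|)$, with $C\ge1$ so large that $|T|\le\rho$. Then $|\Div T|^2\le\rho|f|^2$.

\begin{defn}
Let $p>p_d$, let $\alpha$ be fixed, and let $\beta=\beta_\eps=O(|\log\eps|)$. A sequence of admissible functions $u=u_\eps$, with $\eps\to0$, has low energy if $\sum_i\ave{u_i}\le C$ and $\cF_\eps[u]\le C\eps^{p+1}$.
\end{defn}

To treat the two classes together, let $\ou$ be the point of $\cD$ nearest to $u$, and set
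\[
\psi=\nabla W(u)-\nabla W(\ou),\qquad g=|f|^2+|\psi|^2+|u-\ou|^2+|\nabla(u-\ou)|^2+|W(u)-W(\ou)|.
\]
In class (C) we simply have $\ou=u$ and $g=|f|^2$. In both classes
\begin{equation}\label{e:eq}
D^2\Delta u=\nabla W(\ou)+\bar f,\qquad \bar f=f+\psi,\qquad |\bar f|^2\le 2g .
\end{equation}

\begin{lem}\label{l:apriori}
Along a low-energy sequence, for $0<s\le1$,
\begin{gather}
\ave{|u|+\rho}\le C,\qquad \ave{g}\le C\ave{|f|^2}\le C(1+|\beta|)\eps^p,\qquad \ave{\sqrt g}\to0,\label{e:apriori}\\
\ave{\rho\one_{\{|u|<s\}}}\le Cs+C\ave{g}.\label{e:small}
\end{gather}
\end{lem}
\begin{proof}
In class (U), $\psi$ is a non-decreasing function of $u$. It vanishes on $[0,1]$, and elsewhere it equals $W'$ and has slope at least $c$. We test the definition of $f$ with truncations of $\psi$ and obtain $\int c|\nabla(u-\ou)|^2+\psi^2\le\int|f\psi|$. Moreover $c|u-\ou|\le|\psi|$ and $|W(u)-W(\ou)|\le|\psi||u-\ou|$. Hence $\ave g\le C\ave{|f|^2}$.

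Since $\Omega$ is bounded, $\ave{\sqrt g}\le C(\eps^{-1}\ave g)^{1/2}$. The mass bound gives $\ave{|u|}\le C+2\ave{\sqrt g}$, and testing \eqref{e:eq} with $\ou$ gives $\ave\rho\le C\ave{|u|+g}$. From \eqref{e:energy} we deduce
\[
\ave{|f|^2}\le C(1+|\beta|)\eps^p\big(1+\eps^{-1}\ave{|f|^2}\big).
\]
As $p>1$ the last term can be absorbed, and \eqref{e:apriori} follows. For \eqref{e:small} we test the $i$th component of \eqref{e:eq} with the truncation of $u_i$ to $[-s,s]$, whose square is at most $s|u|$.
\end{proof}

Upper bounds come from dressings. Suppose that \eqref{e:FW} has a homoclinic orbit $u_*$ with values in $\cD$, and set
\[
m=\int_\R u_*\,dz,\qquad m_0=\sum_i m_i,\qquad \tau=\int_\R|Du_*'|^2\,dz=2\int_\R W(u_*)\,dz .
\]
Let $\Gamma\subset\Omega$ be a smooth closed hypersurface with signed distance $r(x)$, and let $\chi$ be a cut-off to a tubular neighbourhood. The dressing $\chi(r)u_*(r/\eps)$ satisfies $\ave u\to m|\Gamma|$, $\ave e\to\tau|\Gamma|$ and $\ave{|f|^2}=O(\eps^2)$, while $\ave{|\xi|}$ is exponentially small. We may take for $\Gamma$ a finite union of spheres of total area $M/m_0$, and adjust their radii by $o(1)$ to meet the mass constraint. Thus for fixed $\alpha,\beta$ and $p<2$,
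\begin{equation}\label{e:upper}
\limsup_{\eps\to0}\eps^{-p-1}I_\eps(M)\le E_*:=-\alpha\tau M/m_0 .
\end{equation}

\subsection{The packing measure}
A \emph{packing} is a solution $U:\R^d\to\cD$ of $D^2\Delta U=\nabla W(U)$. The set $\cZ$ of packings is compact in $C^k_{\rm loc}$ for every $k$. No classification of $\cZ$ is available, and we shall not need one. Instead we record how often each packing occurs, in the manner of \cite{AM,SS}. An \emph{observable} is a continuous function $\Phi$ on $H^1(B_R;\R^n)$, for some $R$, such that $|\Phi(v)|\le C\|v\|^2_{H^1(B_R)}$. We write $u^y=u(y+\cdot)$ and fix a metric for $H^1_{\rm loc}$.

\begin{lem}\label{l:palm}
Every low-energy sequence has a subsequence, and a translation invariant Radon measure $\bP$ on $\cZ\setminus\{0\}$, such that $\int|U(0)|\,d\bP<\infty$ and
\[
\ave{\Phi(u^y)}\to\av{\Phi}:=\int\Phi\,d\bP
\]
for every observable. For $\delta,R>0$ the sets $S_\delta=\{y:\dist(u^y,\cZ)>\delta\}$ satisfy
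\begin{equation}\label{e:bad}
\ave{(1+\|u^y\|^2_{H^1(B_R)})\one_{S_\delta}}\le C_{\delta,R}\ave g .
\end{equation}
\end{lem}
\begin{proof}
Set $N_R=\|u^y\|_{H^1(B_R)}$ and $\gamma_R=\int_{B_R(y)}g$. Since $|\nabla W(\ou)|\le C|u|$, interior estimates for \eqref{e:eq} give
\begin{equation}\label{e:interior}
\|u^y\|_{H^2(B_R)}\le C_R\big(\|u^y\|_{L^1(B_{R+1})}+\gamma_{R+1}^{1/2}\big)\le C_R\big(1+\gamma_{R+1}^{1/2}\big).
\end{equation}
By compactness, for each $\delta$ there are $R'$ and $c$ such that $\gamma_{R'}\ge c$ on $S_\delta$. Together with \eqref{e:interior} this proves \eqref{e:bad}. Where $N_R<s$, the first inequality in \eqref{e:interior} yields $N_R^2\le C_R(s\|u^y\|_{L^1(B_{R+1})}+\gamma_{R+1})$. Therefore
\begin{equation}\label{e:tails}
\ave{N_R^2\one_{\{N_R<s\}}}\le C_Rs+o(1).
\end{equation}

Choose measurably a point $\pi(y)\in\cZ$ nearest to $u^y$, and push $\eps^{d-1}dy$ forward by $\pi$. We have $\dist(\pi(y),0)\le2\dist(u^y,0)$ and $\ave{N_R^2}\le C_R$. The resulting measures are thus bounded on compact subsets of $\cZ\setminus\{0\}$, and we let $\bP$ be a vague limit.

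Suppose first that $\Phi$ vanishes near $0$. Outside $S_\delta$ the difference $\Phi(u^y)-\Phi(\pi(y))$ tends to zero uniformly with $\delta$, and it is supported on a set of bounded normalized measure. The set $S_\delta$ is negligible by \eqref{e:bad}. Hence $\ave{\Phi(u^y)}\to\av\Phi$. By monotone convergence, $\|U\|^2_{H^1(B_R)}$ and $\|U\|_{L^1(B_1)}$ are $\bP$-integrable. General observables then follow from \eqref{e:tails}. Finally, an observable and its translates have the same integral $\ave\cdot$, so $\bP$ is translation invariant.
\end{proof}

For a density such as $\xi$ we write $\av\xi$ for the $\bP$-integral of its value at the origin. Its average over a unit ball is an observable once $W(u)$ is replaced by $W(\ou)$, at a cost $O(\ave g)$. Thus $\ave\xi\to\av\xi$. We make this replacement without further comment.

\subsection{Selection of codimension one}
The next lemma states that a concentrated stress with small divergence cannot be positive definite on average. It is a quantitative instance of Bouchitt\'e's vanishing mass conjecture, proved by Gennaioli and Rindler \cite{GR}, and the use of the heat flow is their idea. We give a direct proof, since we need both the rate and the form of the error term.

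\begin{lem}\label{l:heat}
Let $k\ge1$, and let $A$ be a field of symmetric $k\times k$ matrices on $\R^k$ with $|A|\le\varrho\in L^1$ and $\Div A\in L^1$. Let $0<s_1<s_2$ with $\Lambda=\log(s_2/s_1)\ge1$. Then
\[
\int_{\{\varrho\ge s_2\}}\lambda(A)_+\le\int\lambda(A)_-+\frac{C_k}{\sqrt\Lambda}\bigg(\|\varrho\|_1+\Big(\frac{\|\varrho\|_1}{s_1}\Big)^{2/k}\int\frac{|\Div A|^2}{\varrho}\bigg).
\]
\end{lem}
\begin{proof}
Set $\delta=\Lambda^{-1/2}$. The function $\lambda$ is concave and $1$-Lipschitz, and we mollify it to $\tilde\lambda$ with $|\tilde\lambda-\lambda|\le\delta$. Let $\vartheta\le3\delta$ be smooth, concave and non-decreasing, with $\vartheta(s)=s$ for $s\le2\delta$. Put $q_0=\vartheta\circ\tilde\lambda$ and $q_1=\tilde\lambda-q_0$. Both $q_0$ and $q_0+q_1$ are concave, and
\[
-\lambda_--\delta\le q_0\le3\delta,\qquad (\lambda-4\delta)_+\le q_1\le\lambda_+ .
\]
Moreover $q_1$ is $1$-Lipschitz and supported in $\{\lambda\ge\delta\}$. Choose $\chi$ increasing from $0$ on $[0,s_1]$ to $1$ on $[s_2,\infty)$, with $s|\chi'|+s^2|\chi''|\le C/\Lambda$.

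Let $A$ and $\varrho$ evolve by the heat equation, and set $a=A/\varrho$. Then $|a|\le1$ and $a_t=\Delta a+2\nabla\log\varrho\cdot\nabla a$. For $t>0$ the functions $|\nabla\varrho|^2/\varrho$ and $\varrho|\nabla a|^2$ are integrable. For the two functions $b(\varrho,a)$ below, integration by parts therefore gives
\[
\frac{d}{dt}\int b=-\int b_{\varrho\varrho}|\nabla\varrho|^2+2\Big(b_{\varrho a}-\frac{b_a}{\varrho}\Big)\nabla\varrho\cdot\nabla a+b_{aa}(\nabla a,\nabla a).
\]
The choice $b=\varrho|a|^2$ shows that $2\int_0^\infty\!\int\varrho|\nabla a|^2\le\|\varrho\|_1$. The choice $b=\varrho\,(q_0(a)+\chi(\varrho)q_1(a))$ is concave in $a$, so that
\[
\frac{d}{dt}\int b\ge-\frac C\Lambda\int_{\{\lambda(a)\ge\delta\}}\lambda(a)\frac{|\nabla\varrho|^2}{\varrho}+|\nabla\varrho||\nabla a| .
\]
On this set the identity $a\nabla\varrho=\Div A-\varrho\Div a$ implies $\lambda(a)|\nabla\varrho|\le|\Div A|+C\varrho|\nabla a|$. Hence
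\[
\frac{d}{dt}\int b\ge-\frac{C}{\delta\Lambda}\int\varrho|\nabla a|^2+\frac{|\Div A|^2}{\varrho}.
\]
By Jensen's inequality the integral of the last term is at most its initial value. At time $t_1=C(\|\varrho\|_1/s_1)^{2/k}$ we have $\varrho\le s_1$ everywhere, and so $\int b\le3\delta\|\varrho\|_1$. As $b$ is a Lipschitz function of $(\varrho,A)$, its integral is continuous at $t=0$, where
\[
\int b\ge\int_{\{\varrho\ge s_2\}}\lambda(A)_+-\int\lambda(A)_--5\delta\|\varrho\|_1 .
\]
Integration over $(0,t_1)$ completes the proof.
\end{proof}

We measure the departure from one-dimensionality at scale $L$ by the excess
\[
E_L=\min_{|\nu|=1}\big(|D\nabla'u|^2\big)_L .
\]
Since $\xi+T_{\nu\nu}=|D\nabla'u|^2$ for every unit vector $\nu$, we have
\begin{equation}\label{e:excess}
E_L=\xi_L+\lambda(T_L).
\end{equation}

\begin{thm}\label{t:codim}
The packing measure of a low-energy sequence satisfies
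\[
\av{\lambda(T_L)}\le0\qquad\text{and}\qquad 0\le\av{E_L}\le\av\xi\qquad\text{for all }L>0 .
\]
If $\av\xi=0$, then $\bP$-almost every packing is a function of a single variable $\nu\cdot y$.
\end{thm}
\begin{proof}
We apply Lemma \ref{l:heat} to $T_L$ and $\rho_L$. We have $\|\rho_L\|_1\le C\eps^{1-d}$, and Jensen's inequality gives $\int|\Div T_L|^2/\rho_L\le\int|f|^2$. Thus
\begin{equation}\label{e:key}
\ave{\lambda(T_L)}\le\ave{\rho_L\one_{\{\rho_L<s_2\}}}+\frac{C}{\sqrt\Lambda}\Big(1+s_1^{-2/d}\eps^{-p_d}\ave{|f|^2}\Big).
\end{equation}
The same bound holds for $T$ and $\rho$ without averaging. Since $p>p_d$, Lemmas \ref{l:apriori} and \ref{l:palm} yield
\[
\av{\lambda(T_L)}\le\av{\min(\rho_L,s_2)}+C\Lambda^{-1/2}.
\]
We let $s_1\to0$, and then $s_2\to0$ by dominated convergence. This proves the first inequality, and \eqref{e:excess} gives the second. If $\av\xi=0$, then almost every packing has $E_L=0$ for all integers $L$. It is one-dimensional on every ball $B_L$, and hence on $\R^d$.
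\end{proof}

\begin{cor}\label{c:codim}
Let $\eta_2=-\eta_1>0$ and $p_d<p<2$, and suppose that \eqref{e:FW} has a homoclinic orbit in $\cD$. Then $I_\eps(M)=o(\eps^{p+1})$, and every almost minimizing sequence satisfies $\ave\xi\to0$ and $\ave{E_L}\to0$ for all $L$.
\end{cor}
\begin{proof}
Combine \eqref{e:energy} and \eqref{e:upper} with Theorem \ref{t:codim}.
\end{proof}

Micelles, filaments, pearls and junctions all have positive excess. Whatever the potential, they therefore make up a vanishing fraction of these ground states.

\section{Global Stability of Bilayers}
\subsection{Isolated freeway connections}
On a one-dimensional packing the discrepancy is constant, and equals the Hamiltonian $\frac12|DU'|^2-W(U)$ of the freeway system. The remaining competition is thus decided by an ordinary differential equation.

\begin{ass}\label{a:iso}
One of the following holds.
\begin{itemize}
\item[(S)] We have $n=1$, $D=1$ and $W(1)<0$. For some $b\in(0,1)$, $W'>0$ on $(0,b)$ and $W'<0$ on $(b,1)$.
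\item[(M)] We have $n\ge2$. The system \eqref{e:FW} has an even homoclinic orbit $u_*$ with values in the interior of $\cD$, and $u_*'$ spans the kernel of $\mathrm L=D^2\partial_z^2-\nabla^2W(u_*)$. Every solution of \eqref{e:FW} with values in $\cD$, other than $0$ and the translates of $u_*$, has negative Hamiltonian.
\end{itemize}
\end{ass}

In case (S) the phase portrait shows that the properties listed in (M) hold, with one exception: the constant $1$ is a solution when $W'(1)=0$. We write $u_m=\max u_*$ for the zero of $W$ in $(b,1)$. Case (M) includes the following singularly perturbed blend. Here a short molecule $u_2$ lodges in a lipid $u_1$ at a preferred density $\phi(u_1)$.

\begin{prop}\label{p:GSP}
Let $W_0$ satisfy (S) with $W_0'(1)<0$. Let $\phi$ be smooth, with $\phi(0)=0$, $\phi>0$ on $(0,1]$, and $s+\phi(s)<1$ on $[0,u_m]$. Then (M) holds for
\[
D={\rm diag}(1,\delta),\qquad W(u)=W_0(u_1)+\tfrac12\big(u_2-\phi(u_1)\big)^2,
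\]
provided that $\delta>0$ is sufficiently small.
\end{prop}
\begin{proof}
With $w=u_2-\phi(u_1)$ the freeway system reads
\[
u_1''=W_0'(u_1)-\phi'(u_1)w,\qquad \delta u_2'=q,\qquad \delta q'=w .
\]
The critical manifold $\{w=q=0\}$ is normally hyperbolic. On a solution with values in $\cD$, the functions $u_1''$ and $u_1'$ are bounded uniformly in $\delta$. Hence $\delta^2w''-w=O(\delta^2)$, and $w,q=O(\delta)$. By Fenichel's theorem \cite{Fen}, the solution lies on the two-dimensional slow manifold.

On this manifold the flow and the Hamiltonian are $C^2$-close to those of $u_1''=W_0'(u_1)$, and the origin remains a non-degenerate saddle at level zero. The zero level set in the strip $0\le u_1\le1$ is therefore a single homoclinic loop $u_*$, while orbits at positive levels leave the strip. The loop is even by reversibility. Its second component is $(1-\delta^2\partial_z^2)^{-1}\phi(u_1)>0$, so it lies in the interior of $\cD$. Bounded solutions of the linearized system are tangent to the slow manifold. In this planar system they are multiples of $u_*'$.
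\end{proof}

We next dispose of the pure amphiphile phase.

\begin{lem}\label{l:dense}
Assume (S) with $W'(1)=0$. There is $b_1\in(u_m,1)$ such that every packing other than the constant $1$ satisfies $U\le b_1$. Moreover $\bP(\{1\})=0$ for every low-energy sequence.
\end{lem}
\begin{proof}
We use the sliding method, see \cite{BCN}. Let $v$ minimize $\int\frac12|\nabla v|^2+W(\bar v)$ over $H^1_0(B_R)$. It solves $\Delta v=W'(v)$ and satisfies $0\le v<1$. For large $R$ the minimum is negative, so that $\max v>u_m$.

Suppose that a packing $U$ is sufficiently close to $1$ at a point $y_0$. Harnack's inequality for $1-U$ gives $U>\max v$ on $B_R(y_0)$. Since $U>0$, the strong maximum principle prevents a translate of $v$ from first touching $U$ as it slides through $\R^d$. Hence $\inf U\ge\max v>b$. A limit of translates of $U$ attains this infimum, so $W'(\inf U)\ge0$, and $U\equiv1$.

Now fix $b_1<b_2<b_3<1$, and let $\zeta$ be a Lipschitz function which is $0$ below $b_2$ and $1$ above $b_3$. By the first part, the gradient of $\zeta(\omega*u)$ is supported in $S_\delta$ for some $\delta>0$. From \eqref{e:bad} its $L^1(dy)$ norm is at most $C\eps^{1-d}\ave g$. The Sobolev inequality yields
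\[
\ave{\one_{\{\omega*u>b_3\}}}\le C\eps^{-1}\ave g^{d/(d-1)}\to0,
\]
so $\bP(\{1\})=0$.
\end{proof}

In case (S) with $W'(1)<0$ we set $b_1=1$. Let $\cB=\{u_*(\nu\cdot y+c):|\nu|=1,\ c\in\R\}$ denote the set of flat bilayers.

\begin{defn}
A sequence \emph{consists of bilayers} if, for every $R$,
\[
\ave{\dist^2_{H^1(B_R)}(u^y,\cB\cup\{0\})}\to0 .
\]
\end{defn}

For such a sequence, outside a set of volume $o(\eps)$, each window of molecular size shows either solvent or one flat bilayer.

\begin{prop}\label{p:rigid}
Let Assumption \ref{a:iso} hold. If a low-energy sequence satisfies $\ave\xi\to0$, then its packing measures are carried by $\cB$, it consists of bilayers, and $\ave{|\xi|}\to0$. This applies in particular to the sequences of Corollary \ref{c:codim}.
\end{prop}
\begin{proof}
By Theorem \ref{t:codim} and Lemma \ref{l:dense}, almost every packing is one-dimensional, and either lies in $\cB$ or has $\xi<0$. Since $\av\xi=0$, the second alternative is null. The observables in the statement vanish on $\cB$, and Lemma \ref{l:palm} applies to every subsequence.
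\end{proof}

\subsection{Robust selection for a single species}
So far the parameters have been confined to the ray $\alpha=0$. For one species the conclusion survives a perturbation of fixed size.

\begin{thm}\label{t:cone}
Assume (S). There is a constant $C_W$, depending only upon $W$ and $d$, with the following property. Let
\begin{equation}\label{e:cone}
\eta_2-\eta_1>C_W|\eta_1+\eta_2|
\end{equation}
and $p_d<p<2$. Then $\eps^{-p-1}I_\eps(M)\to E_*$, and every almost minimizing sequence consists of bilayers.
\end{thm}

We must show that a competitor can alter $\av e$, at fixed mass, by at most a multiple of $\av\xi$. The relevant quantity is
\[
G(u)=2W(u)-\frac\tau m\Big(u-\frac{W'(u)}{W''(0)}\Big),
\]
which satisfies $G(u)=O(u^2)$ and $\int G(u_*)\,dz=0$. No pointwise bound will do. On a pearled bilayer the local change in $G$ is linear in the pearling amplitude, whereas $\av\xi$ is quadratic. We obtain the cancellation by adding divergences, as is done in bounding time averages with auxiliary functions, \cite{TGD}. Given a packing $U$, we write $\phi_1\preceq\phi_2$ if $\phi_1\le\phi_2+\Div J$ on $\R^d$ for a smooth field $J$ with $|J|\le CU$.

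\begin{prop}\label{p:calib}
Assume (S). There are $C_1,C_2>0$ such that every packing $U\not\equiv0$ with $U\le b_1$, and every unit vector $\nu$, satisfy
\begin{equation}\label{e:calib}
\pm G(U)\preceq C_1|\nabla'U|^2+C_2T_{\nu\nu}.
\end{equation}
All constants depend only upon $W$ and $d$.
\end{prop}
\begin{proof}
As $|W'(U)|\le CU$, Harnack's inequality and interior estimates give $U>0$ and $|\nabla U|+|\nabla^2U|\le CU$. Hence $(U,\partial_\nu U)$ takes values in a fixed wedge
\[
\Sigma=\{(u,v):0<u\le b_1,\ |v|\le Cu\}.
\]
On $\Sigma$ we introduce the freeway vector field, its Hamiltonian, and two weights,
\[
X=v\partial_u+W'(u)\partial_v,\qquad h=\tfrac12v^2-W(u),\qquad \ell=1-\log u,\qquad Y=\ell/u^2 .
\]
Note that $Xh=0$ and $|h|\le Cu^2$. Functions on $\Sigma$ are evaluated at $(U,\partial_\nu U)$.

\medskip\noindent
{\it Step 1: Derivatives along the freeway flow.} Let $\Psi$ be smooth on $\Sigma$, with
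\begin{equation}\label{e:Psi}
|\Psi|+u|\Psi_v|\le Cu,\qquad |\Psi_{uv}|+|\Psi_{vv}|\le C\ell .
\end{equation}
We claim that $\pm X\Psi\preceq C|\nabla'U|^2$. The equation $\partial_\nu^2U=W'(U)-\Delta'U$ gives
\[
X\Psi=\Div(\Psi\nu+\Psi_v\nabla'U)-\Psi_{uv}|\nabla'U|^2-\Psi_{vv}\nabla'U\cdot\nabla'\partial_\nu U .
\]
Hence $\pm X\Psi\preceq C\ell\,(|\nabla'U|^2+|\nabla\nabla'U|^2)$. Each component $V$ of $\nabla'U$ solves $\Delta V=W''(U)V$, so that
\[
\Div\big(\ell V\nabla V-\tfrac12V^2\nabla\ell\big)=\ell|\nabla V|^2+\big(\ell W''(U)-\tfrac12\Delta\ell\big)V^2 .
\]
The field on the left is bounded by $C\ell U^2\le CU$. Moreover $|\Delta\ell|\le C$, and $\ell W''\ge c\ell-C$ because $W''(0)>0$. Thus $\ell(|\nabla V|^2+V^2)\preceq CV^2$, which proves the claim.

\medskip\noindent
{\it Step 2: Integration along the homoclinic orbit.} For $k$ smooth on $[0,b_1]$, define
\[
K_k(u)=|W(u)|^{-1/2}\int_{u_m}^u\frac{k(s)\,{\rm sgn}\,W(s)}{2|W(s)|^{1/2}}\,ds .
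\]
The zero $u_m$ of $W$ is simple, and the substitution $s=u_m+\theta(u-u_m)$ shows that $K_k$ is smooth there. It solves $2WK_k'+W'K_k=k$ on $(0,b_1]$, and therefore
\begin{equation}\label{e:cohom}
X(vK_k)=k+2hK_k' .
\end{equation}
Near $u=0$ we have
\[
K_k=u^{-1}\big(k(0)a(u)\log u+a_k(u)\big),
\]
with $a,a_k$ smooth up to $0$ and $a(0)=1/W''(0)$. This has three consequences. First, $|K_k|\le C\ell/u$ and $|K_k'|\le CY$. Hence $\phi(h)vK_k$ satisfies \eqref{e:Psi} whenever $\phi$ is smooth and $\phi(0)=0$. Second, for $k\equiv1$ there are $c_0,C_0>0$ with $2K_1'\ge c_0Y-C_0$. Third, $K_G$ is smooth on $[0,b_1]$, since $G(0)=0$ and $a_G(0)$ is a multiple of $\int G(u_*)\,dz=0$.

\medskip\noindent
{\it Step 3: An upper bound on the Hamiltonian.} Set $h_0=1/(2C_0)$, and choose a smooth $\phi$ with $\phi(h)=h/(1-C_0h)$ for $h\le h_0$. In that range $h\phi(h)\ge ch^2$ on $\Sigma$, and \eqref{e:cohom} gives
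\[
X\big(\phi(h)vK_1\big)\ge\phi(h)(1-C_0h)+c_0h\phi(h)Y\ge h+ch^2Y .
\]
The set $\Sigma\cap\{h\ge h_0/2\}$ is compact. At its points with $v=0$ we have $u>u_m$, and so $W'(u)<0$. For large $N$ the function
\[
X(-ve^{-Nu})=e^{-Nu}\big(Nv^2-W'(u)\big)
\]
is therefore positive on this set. Let $\tilde\phi\ge0$ be smooth, zero for $h\le h_0/2$, and equal to a large constant for $h\ge h_0$. Then $\Psi=\phi(h)vK_1-\tilde\phi(h)ve^{-Nu}$ satisfies \eqref{e:Psi}, and $X\Psi\ge h+ch^2Y$ on all of $\Sigma$. Since $-h=T_{\nu\nu}-\frac12|\nabla'U|^2$, Step 1 yields
\begin{equation}\label{e:modica}
ch^2Y\preceq C|\nabla'U|^2+T_{\nu\nu}.
\end{equation}

\medskip\noindent
{\it Step 4: Conclusion.} Let $k=K_G'$ and $\Psi=vK_G-2hvK_k$. This function satisfies \eqref{e:Psi}, and by \eqref{e:cohom} we have $X\Psi=G-4h^2K_k'$. Step 1 gives $\pm G\preceq C(|\nabla'U|^2+h^2Y)$, and \eqref{e:modica} completes the proof.
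\end{proof}

\begin{proof}[Proof of Theorem \ref{t:cone}]
By \eqref{e:upper} an almost minimizing sequence has low energy. Let $\bP$ be the packing measure of a subsequence. By Lemma \ref{l:dense}, Proposition \ref{p:calib} applies to almost every $U$. We substitute $|\nabla'U|^2=\xi+T_{\nu\nu}$ in \eqref{e:calib} and average at scale $L$ about the origin. Taking for $\nu$ the lowest eigenvector of $T_L(0)$, we find
\[
\pm G_L\le C_1\xi_L+(C_1+C_2)\lambda(T_L)+CL^{-d-1}\int_{B_L}U .
\]
We integrate against $\bP$, apply Theorem \ref{t:codim}, and let $L\to\infty$. The result is
\begin{equation}\label{e:linear}
|\av G|\le C_1\av\xi .
\end{equation}

Since $\int\Delta u=0$, \eqref{e:eq} and \eqref{e:apriori} show that $\ave{W'(\ou)}\to0$ and $\ave{\ou}\to M$. As $e=\xi+2W$, we obtain $\av e=\av\xi+\av G+\tau M/m$. Set $C_W=1+\max(C_1,C_2)$. From \eqref{e:energy} and \eqref{e:linear},
\[
\liminf\eps^{-p-1}\cF_\eps[u]\ge E_*+(\beta-C_W|\alpha|)\av\xi .
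\]
The coefficient is positive by \eqref{e:cone}, and $\av\xi\ge0$. Comparison with \eqref{e:upper} gives the limit of the energy and shows that $\av\xi=0$. Proposition \ref{p:rigid} now applies.
\end{proof}

\begin{rmk}
For the cubic $W=\frac12u^2-\frac\gamma3u^3$, with $\gamma>\frac32$ and in class (C), the phase boundary is explicit. The identity
\[
5e-\xi=2\big(|\nabla u|^2+uW'(u)\big)+\gamma^{-1}\big(u-W'(u)\big)
\]
gives $5\av e=\av\xi+M/\gamma$ for sequences of mass $\eps M$. The conclusion of Theorem \ref{t:cone} thus holds whenever $\beta>\alpha/5$, that is $2\eta_2>3\eta_1$. This includes positive values of $\eta_1$.

Conversely, let $d\le5$ and let $\gamma$ be so large that the micelle, the positive decaying radial solution, takes values in $\cD$. It satisfies $\int{\rm tr}\,T=0$, so $\int\xi=(1-1/d)\int|\nabla U|^2>0$. If $2\eta_2<3\eta_1$, then placing half of the mass in well separated micelles lowers the energy below $E_*$.
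\end{rmk}

\subsection{The multilamellar regime}
The exponent $p_d$ arose in \eqref{e:key} from the diameter $\eps^{-p_d/2}$ of a dense ball containing all of the material. Such a ball is a true competitor.

\begin{prop}\label{p:onion}
Assume (S) and \eqref{e:cone}. If $0<p<p_d$, then $\limsup\eps^{-p-1}I_\eps(M)<E_*$.
\end{prop}
\begin{proof}
For $0\le q\le\bar q=W(b)/2$, let $\phi_q$ be the bounded solution of \eqref{e:FW} with Hamiltonian $-q$ and a maximum in $(b,u_m]$ at $z=0$. Thus $\phi_0=u_*$. Near $z=0$ it depends smoothly upon $q\in[0,\bar q]$. For $q>0$ it is periodic, with period $c\le\Pi(q)\le C(1+|\log q|)$.

Given a large integer $N$, set $q_j=4\bar q\,j(N-j)/N^2$, $r_1=N$, and $r_{j+1}=r_j+\Pi(q_j)$ for $1\le j<N$. Then $\sum_{j=1}^{N-1}\Pi(q_j)^2\le CN$. Define a function of $r=|y|$ by $u=\phi_{q_j}(r-r_j)$ on $[r_j,r_{j+1}]$. We continue it by $u_*(r-r_1)$ for $r\le r_1$ and by $u_*(r-r_N)$ for $r\ge r_N$, and cut off these tails at distance $N/2$. Near each $r_j$ the two adjacent formulas differ by $O(1/N)$ in $C^2$, and we interpolate between them with a fixed cut-off.

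The resulting onion has values in $\cD$ and is supported in $\{N/2\le r\le CN\}$, where $|f|\le C/N$. By \eqref{e:calib}, the mean of $G(\phi_q)$ over a period is at most $C_2q$ in absolute value. The mean of $\beta\xi-\alpha e+\alpha\tau u/m$ over a period is therefore at most $-(\beta-C_W|\alpha|)q$. The interpolations, the tails, and the variation of $r^{d-1}$ across each period contribute $O(N^{d-1})$ in total. Consequently
\[
\eps^{-p-1}\cF_\eps[u]+\frac{\alpha\tau}{m}\ave u\le\eps^{d-1}N^d\big(C\eps^{-p}N^{-2}+CN^{-1}-c\big).
\]
Take $N=\lfloor\theta\eps^{-p_d/2}\rfloor$, with $\theta$ so small that $\ave u\le M/2$. The right-hand side tends to $-c\theta^d$. The onion has diameter $O(\eps^{1/d})$ in $x$, and we place the remaining mass in a dressed interface disjoint from it.
\end{proof}

\section{From Bilayers to Vesicles}
\subsection{The bending energy}
For $p=2$ the curvature of the bilayer contributes at the same order as the functionalization terms. We introduce
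\[
\sigma=\int_\R|u_*'|^2\,dz,\qquad\kappa=\tau^2/\sigma,
\]
so that $\kappa=\tau$ for a single species. For an integral $(d-1)$-varifold with weight $\mu$ and mean curvature vector $H\in L^2(\mu)$ we set
\[
\cF_0[\mu]=\frac\kappa2\int|H|^2\,d\mu-\alpha\tau\,\mu(\R^d).
\]
Our convention is that $|H|=d-1$ on the unit sphere.

\begin{thm}\label{t:gamma}
Let Assumption \ref{a:iso} hold, let $p=2$, and fix $\alpha$. Let $\beta_\eps\to\infty$ with $\beta_\eps=o(|\log\eps|^{1/2})$.
\begin{enumerate}
\item[(a)] Every low-energy sequence consists of bilayers. Along a subsequence, $\eps^{-1}u\,dx\rightharpoonup m\mu$ as measures. Every such limit $\mu$ is the weight of an integral varifold supported in $\overline\Omega$, with $H\in L^2(\mu)$, and along that subsequence
\[
\liminf\eps^{-3}\cF_\eps[u]\ge\cF_0[\mu].
\]
\item[(b)] If $\mu$ is the area measure of a smooth closed embedded hypersurface $\Gamma\subset\Omega$, there are admissible functions with $\eps^{-1}u\,dx\rightharpoonup m\mu$ and $\eps^{-3}\cF_\eps[u]\to\cF_0[\mu]$. They may be chosen with total mass exactly $\eps m_0|\Gamma|$.
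\end{enumerate}
\end{thm}

We use two results of Allard. The rectifiability theorem \cite[5.5]{A72} states that a varifold with locally bounded first variation, and positive upper density almost everywhere, is rectifiable. The strong constancy lemma \cite[Section 1]{A86} concerns functions $w_j\ge0$ on a cube which are bounded in $L^1$ and converge weakly, as measures, to a constant. If $\nabla w_j=\Div A_j+h_j$ with $A_j,h_j\to0$ in $L^1$, then the convergence holds in $L^1_{\rm loc}$.

Our control of $\xi$ is too weak for the monotonicity formula. We obtain the density bound by projecting the stress onto hyperplanes. This device was used for anisotropic Michael--Simon inequalities in \cite{DPP}, and was combined with the vanishing mass theorem in \cite{FT}.

\begin{proof}
{\it Step 1: Vanishing of the discrepancy.} We apply \eqref{e:key} without averaging, with $s_2=\eps^{1/4}$ and $s_1=\eps^{1/2}$. By \eqref{e:small} the first term is $O(\eps^{1/8})$. By \eqref{e:apriori}, $s_1^{-2/d}\eps^{-p_d}\ave{|f|^2}\le C\beta_\eps\eps^{1/d}$. Since $\xi\ge-\lambda(T)$, we obtain
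\[
\ave\xi\ge-C|\log\eps|^{-1/2},
\]
and so $\beta_\eps\ave\xi\ge-o(1)$. It now follows from \eqref{e:energy} that $\ave g\le C\eps^2$, that $\ave\xi\to0$, and that
\begin{equation}\label{e:lower}
\eps^{-3}\cF_\eps[u]\ge\tfrac12\eps^{-2}\ave{|f|^2}-\alpha\ave e-o(1).
\end{equation}
By Proposition \ref{p:rigid} the sequence consists of bilayers and $\ave{|\xi|}\to0$.

\medskip\noindent
{\it Step 2: The limiting varifold.} Let $V_\eps$ be the varifold which, for each $i$, gives the plane $(\nabla u_i)^\perp$ the weight $(\tau\eps)^{-1}D_{ii}^2|\nabla u_i|^2dx$. Along a subsequence, $V_\eps$ converges to a varifold $V$ with weight $\mu$, and $\eps^{-3}g\,dx$ converges to a finite measure $\varpi$. We claim that
\begin{equation}\label{e:limits}
\eps^{-1}e\,dx\rightharpoonup\tau\mu,\qquad\eps^{-1}|\nabla u|^2dx\rightharpoonup\sigma\mu,\qquad\eps^{-1}u\,dx\rightharpoonup m\mu .
\end{equation}
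The first limit holds because $e=|D\nabla u|^2-\xi$. For the others, let $Q$ be either of
\[
|\nabla u|^2-\frac\sigma\tau|D\nabla u|^2,\qquad \ou-\nabla^2W(0)^{-1}\nabla W(\ou)-\frac m\tau|D\nabla u|^2 .
\]
Then $|Q_L|$ is an observable. On a flat bilayer $U$ the integral of $Q$ in the normal direction vanishes. As the origin is a hyperbolic equilibrium, $Q=\Div J$ with $|J|\le C|U|$. Hence $\av{|Q_L|}\le C/L$ for every $L$. A smooth function of $x$ varies by $O(\eps L)$ over the averaging ball, so $\eps^{-1}Q\,dx\rightharpoonup0$. By \eqref{e:eq} and \eqref{e:apriori}, both $\eps^{-1}\nabla W(\ou)$ and $\eps^{-1}(u-\ou)$ tend to zero weakly. This proves \eqref{e:limits}. It also shows that every weak limit of $\eps^{-1}(\rho+|u|)\,dx$ is at most $C\mu$.

For a smooth vector field $Z(x)$, Step 1 and \eqref{e:energy} give
\[
\tau\,\delta V(Z)=\lim\eps^{-1}\int T:\nabla_xZ\,dx=\lim\eps^{-2}\int f\cdot(\nabla u)Z\,dx .
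\]
By the Cauchy--Schwarz inequality and \eqref{e:limits}, $V$ has mean curvature in $L^2(\mu)$ and
\[
\kappa\int|H|^2d\mu\le\liminf\eps^{-2}\ave{|f|^2}.
\]
With \eqref{e:lower} this proves the lower bound, once we know that $V$ is integral and hence determined by $\mu$.

\medskip\noindent
{\it Step 3: Rectifiability.} In this step $B_r$ denotes the closed ball about a point $x_0$. Let $0\le\varphi\le1$ be smooth, equal to $1$ on $B_r$ and supported in $B_{2r}$, with $|\nabla_x\varphi|\le C/r$. Fix an index $j$, let $T'$ be the matrix $T$ with its $j$th row and column removed, and define on $\R^{d-1}$
\[
A=\eps^{-1}\int\varphi^2T'\,dx_j,\qquad\varrho=\eps^{-1}\int\varphi^2\rho\,dx_j .
\]
The derivatives in $x_j$ integrate to zero, so the components of $\Div_xA$ are components of $\eps^{-1}\int\Div_x(\varphi^2T)\,dx_j$. The Cauchy--Schwarz inequality on each fibre gives
\[
\limsup\int\frac{|\Div_xA|^2}{\varrho}\le C\big(\varpi(B_{2r})+r^{-2}\mu(B_{2r})\big).
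\]
Since $\lambda$ is concave and homogeneous, and $\lambda(T')\ge|D\partial_ju|^2-\xi$, we also have
\[
\lambda(A)\ge\eps^{-1}\int\varphi^2\big(|D\partial_ju|^2-|\xi|\big)\,dx_j .
\]
In particular $\int\lambda(A)_-\to0$.

Next we estimate the fibres on which $\varrho<s_2\le1$. Integrating the derivative of $\varphi^2|\ou|^2$ along a fibre shows that $\varphi^2|\ou|^2\le2\varrho+C\eps/r$. For small $\eps$, each point of such a fibre therefore satisfies $\varphi^2\le2\sqrt{s_2}$ or $|\ou|^2\le2\sqrt{s_2}$. In the second case
\[
|D\nabla u|^2=2\xi+2W(u)\le C\big(|\xi|+g+s_2^{1/4}|u|\big).
\]
These fibres thus contribute at most $Cs_2^{1/4}\mu(B_{2r})+o(1)$ to $\eps^{-1}\int\varphi^2|D\nabla u|^2dx$.

We apply Lemma \ref{l:heat} with $k=d-1$, sum over $j$, and let $\eps\to0$. With $\mu_r=\mu(B_{2r})$ this yields
\begin{equation}\label{e:MS}
\mu(B_r)\le C\big(s_2^{1/4}+\Lambda^{-1/2}\big)\mu_r+C(\mu_r/s_1)^{2/(d-1)}\big(\varpi(B_{2r})+r^{-2}\mu_r\big).
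\end{equation}
By the differentiation theorem for measures, for $\mu$-almost every $x_0$ the ratio $\varpi(B_r)/\mu(B_r)$ stays bounded as $r\to0$, and $\liminf r^{-d}\mu(B_r)>0$. The latter property provides arbitrarily small radii with $\mu_r\le2^{d+1}\mu(B_r)$. We fix $s_2$ small and $\Lambda$ large, so that for these radii the first term in \eqref{e:MS} can be absorbed. It follows that $\mu_r\ge cr^{d-1}$ along them. Thus $V$ is rectifiable.

\medskip\noindent
{\it Step 4: Integrality.} At $\mu$-almost every $x_0$ the varifold $V$ has a tangent plane, which we take to be $\{x_d=0\}$, with multiplicity $\theta\in(0,\infty)$. Moreover $\varpi(B_r)=O(r^{d-1})$ there. We rescale $x$ about $x_0$, and $\eps$, by a factor $1/r$. This multiplies $\mu$ by $r^{1-d}$ and $\varpi$ by $r^{3-d}$. A diagonal argument produces a sequence on $K=(-2,2)^d$, again with $\eps\to0$, for which $V_\eps$ converges to the plane with multiplicity $\theta$, the integral $\eps^{-1}\int_K\rho\,dx$ is bounded, and
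\begin{equation}\label{e:flat}
\eps^{-1}\int_K\Big(|\xi|+|\nabla'u|^2+\eps^{-2}g+\rho\one_{\{|x_d|>1/2\}}\Big)\,dx\to0 .
\end{equation}
Here $\nu=e_d$ and $x=(x',x_d)$. Let $0\le\zeta(x_d)\le1$ be a cut-off equal to $1$ on $[-\frac12,\frac12]$ and supported in $(-1,1)$. Set
\[
w(x')=\eps^{-1}\int\zeta^2|D\partial_du|^2dx_d .
\]
By \eqref{e:flat}, the matrix $\eps^{-1}\int\zeta^2T'dx_d$ differs from $wI$ by $o(1)$ in $L^1$, and its divergence tends to zero in $L^1$. The strong constancy lemma gives $w\to\tau\theta$ in $L^1(K')$, where $K'=(-1,1)^{d-1}$.

Let $\chi(x)$ be a cut-off in $K$, equal to $1$ on $(-1,1)^d$. Testing \eqref{e:eq} with $\partial_j(\chi^2\partial_ju)$ for $j<d$ yields
\[
\eps^{-1}\int\chi^2|\nabla\nabla'u|^2dx\le C\eps^{-1}\int_K\big(|\nabla'u|^2+g\big)\,dx\to0 .
\]
On the fibre over $x'$ we regard $v=\zeta u$ as a function of $z=x_d/\eps$. By the last estimate and \eqref{e:flat}, the quantities
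\[
\|D^2v''-\nabla W(\bar v)\|_{L^2(\R)}^2,\qquad\|v-\bar v\|^2_{L^2(\R)},\qquad\|Dv'\|^2_{L^2(\R)}-\tau\theta
\]
tend to zero in $L^1(K')$, while $\|v\|^2_{H^1(\R)}$ is bounded in $L^1(K')$. We can therefore choose one fibre for each $\eps$ so that the three quantities tend to zero and $v$ is bounded in $H^2(\R)$.

Translates of these functions converge locally, along subsequences, to $H^1$ solutions of \eqref{e:FW} with values in $\cD$. Such solutions have zero Hamiltonian, so each is $0$ or a translate of $u_*$. Each translate of $u_*$ accounts for a fixed amount of the norm. Along a subsequence there are thus finitely many centres, say $N$, which diverge from one another, about which $v$ converges to $u_*$, and away from which $v$ is uniformly small. On the remaining intervals $v\cdot\nabla W(\bar v)\ge c|v|^2-C|v-\bar v|^2$. Testing the equation there with $v$ shows that their contribution to $\|Dv'\|^2$ is negligible. Hence $\tau\theta=\tau N$, and $V$ is integral.

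\medskip\noindent
{\it Step 5: Recovery sequences.} We correct the dressing of $\Gamma$. Let $H_\Gamma$ be the value of $\Delta_xr$ on $\Gamma$, extended to be constant along normals. For $v\in C_c^\infty(\R;\R^n)$ set
\[
u=\chi(r)u_*(r/\eps)+\eps H_\Gamma\,v(r/\eps).
\]
For small $\eps$ this function has values in $\cD$, since $u_*$ lies in its interior. We have $\ave{|\xi|}=O(\eps)$, $\ave e\to\tau|\Gamma|$ and
\[
\eps^{-2}\ave{|f|^2}\to\|D^2u_*'+\mathrm Lv\|^2_{L^2(\R)}\int_\Gamma H_\Gamma^2 .
\]
The operator $\mathrm L$ is self-adjoint with kernel spanned by $u_*'$, so the functions $\mathrm Lv$ are dense in $(u_*')^\perp$. The infimum over $v$ of the squared norm is therefore $\tau^2/\sigma=\kappa$. A dilation of $\Gamma$ by a factor $1+o(1)$ fixes the mass, and a diagonal argument in $v$ proves (b).
\end{proof}

\subsection{Ground states in three dimensions}
We return to parameters that do not depend upon $\eps$. When $d=3$ and $\eps$ is small, the infimum $I_\eps(M)$ is attained. Indeed the proof of Lemma \ref{l:apriori} bounds minimizing sequences in $H_0^2(\Omega)$, which embeds compactly in both $H^1$ and $C^0$.

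\begin{cor}\label{c:vesicle}
Let Assumption \ref{a:iso} hold, with $d=3$ and $p=2$, and fix $\alpha$ and $M$. Suppose that $\Omega$ contains a closed ball of surface area $M/m_0$. For every $\delta>0$ there is $\beta_0$, and for every $\beta\ge\beta_0$ there is $\eps_0>0$, with the following property. If $\eps<\eps_0$, then
\[
\big|\eps^{-3}I_\eps(M)-(8\pi\kappa+E_*)\big|<\delta,
\]
and for every minimizer $u$ there is a round sphere $S\subset\overline\Omega$ of area $M/m_0$ such that
\[
\Big|\eps^{-1}\int\varphi\,u\,dx-m\int_S\varphi\,d\cH^2\Big|\le\delta\|\varphi\|_{W^{1,\infty}}\qquad\text{for all }\varphi\in W^{1,\infty}(\R^3).
\]
\end{cor}
\begin{proof}
Otherwise the conclusion fails along a sequence of minimizers with $\beta\to\infty$, and with $\eps$ so small that $\beta=o(|\log\eps|^{1/2})$. Part (b) of Theorem \ref{t:gamma}, applied to a sphere, gives $\limsup\eps^{-3}I_\eps(M)\le8\pi\kappa+E_*$. Part (a) then provides a compactly supported integral varifold with $\mu(\R^3)=M/m_0$ and $\int|H|^2d\mu\le16\pi$.

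For such a varifold Simon's monotonicity identity, \cite[Appendix A]{KS}, states that at each point $x_0$ of the support the density $\Theta(x_0)$ exists, is at least one, and satisfies
\[
\pi\Theta(x_0)+\int\Big|\frac H4+\frac{(x-x_0)^\perp}{|x-x_0|^2}\Big|^2d\mu(x)=\frac1{16}\int|H|^2d\mu .
\]
Hence $\int|H|^2d\mu=16\pi$, $\Theta\equiv1$, and the integrand on the left vanishes. In particular $H$ is normal to the varifold. By Fubini's theorem there is a point $x$ with $H(x)\ne0$ such that $|x-x_0|^2H(x)=-4(x-x_0)^\perp$ for $\mu$-almost every $x_0$. This is the equation of a sphere $S$, which therefore contains the support. As $H$ is normal, $\int\Div_SZ\,d\mu=0$ for all vector fields $Z$ tangent to $S$. Thus $\mu$ is a constant multiple of the area measure of $S$, and the constant is one. The energies converge to $8\pi\kappa+E_*$ and the densities to $m\mu$, which is a contradiction.
\end{proof}

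\end{document}
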